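# A Capacity Criterion for Irreducible Many-Body Casimir Energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The irreducible $N$-body Casimir energy is known to be finite when the $N$ objects have no common point. For a massless scalar field we replace this sufficient condition by a necessary and sufficient one. For Dirichlet sets and positive potentials of any shape, with any overlaps and in any dimension, the energy is bounded above and below by an integral of electrostatic capacities. The constants depend only on $N$ and the dimension. For two objects the integrand factorizes, and for Dirichlet objects finiteness is a bi-Lipschitz invariant. The criterion gives exact thresholds for intersecting plates, potentials and cusps. For general local fields we obtain an optimal geometric upper bound. We also show that the terms with one scattering per object fix the scalar energy to within a factor $N!$.

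## Introduction

The Casimir interaction of separated bodies is finite and is given by multiple scattering determinants [1,2]. These formulas have been proved for disjoint obstacles with Dirichlet, Neumann and transmission conditions [3,4]. Schaden [5] found that much less than separation is needed. If $\mathcal E_s$ is the vacuum energy in the presence of the objects $O_i\subset\mathbb R^d$, $i\in s$, then the irreducible part

$$\tilde{\mathcal E}^{(N)}=\sum_{s\subseteq\{1,\dots,N\}}(-1)^{N-|s|}\mathcal E_s \tag{1}$$

is finite whenever $O_1\cap\dots\cap O_N=\emptyset$. For a scalar field with positive potentials it has the sign $(-1)^{N+1}$. Later work developed the scattering formalism and evaluated special geometries [6,7]. This theorem does not decide what happens when a common point exists, nor does it determine the size of the energy.

We settle both questions for the scalar field. The main result is

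$$(-1)^{N+1}\tilde{\mathcal E}^{(N)}\;\asymp\;\int_0^\infty\frac{dr}{r^{d+2}}\int_{\mathbb R^d}dx\;\tilde\kappa(x,r). \tag{2}$$

Here $\tilde\kappa(x,r)\in[0,1]$ is the irreducible electrostatic capacity of the parts of the objects within distance $r$ of $x$. In particular, the energy is finite exactly when the integral converges. For Neumann conditions and electromagnetic fields we claim only an upper bound, under hypotheses stated in the next section.

Eq. (2) resembles Wiener's test for regular boundary points [8]. The positivity of alternating sums of capacities is due to Choquet [9]. At a single scale, products of capacities are used to estimate the measure of Brownian loops that hit two separated sets; see for instance [10]. Eq. (2) requires no separation and holds for every $N$.

Throughout, $d\ge1$, $N\ge2$ and $\hbar c=1$. We write $a\asymp b$ for $ca\le b\le Ca$. Unless stated otherwise, the positive constants $c,C$ depend only on $d$ and $N$.

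## Subtracted Spectral Functions of Local Fields

Confine the field to a bounded region $\mathfrak D$. Let $L_s\ge0$ be the self-adjoint operator whose eigenvalues are the squared frequencies with the objects in $s$ inserted. As in [5], eq. (1) is defined by

$$\tilde\phi^{(N)}(\beta)=\sum_s(-1)^{N-|s|}\,\mathrm{Tr}\,e^{-\beta L_s/2},\qquad \tilde{\mathcal E}^{(N)}=-\frac1{\sqrt{8\pi}}\int_0^\infty\tilde\phi^{(N)}(\beta)\frac{d\beta}{\beta^{3/2}}. \tag{3}$$

In this section the field may have several components, and we make two assumptions.

- *Locality:* $\cos(t\sqrt{L_s})f=\cos(t\sqrt{L_{s\cup\{i\}}})f$ for $|t|<\mathrm{dist}(\mathrm{supp}f,O_i)$.
- *Mode counting:* $\mathrm{Tr}(1_Qe^{-\beta L_s/2}1_Q)\le K$ for all $s$, all $\beta$ and every cube $Q$ of side $\sqrt\beta$.

The second follows from the Gaussian heat kernel bound assumed in [5]. With $\varrho(x)=\max_i\mathrm{dist}(x,O_i)$, these assumptions imply

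$$|\tilde{\mathcal E}^{(N)}|\le CK\int_{\mathbb R^d}\frac{dx}{\varrho(x)^{d+1}}. \tag{4}$$

The proof uses the finite propagation method [11] and needs no asymptotic expansion. Tile space by cubes of side $\sqrt\beta$. Each cube $Q$ contributes at most $2^NK$ to $|\tilde\phi^{(N)}|$. Let $O_i$ be the object farthest from $Q$, at distance $\rho$, and suppose that $\rho\ge\sqrt\beta$.

Write $e^{-\beta\omega^2/2}=(2\pi\beta)^{-1/2}\int e^{-t^2/2\beta}\cos(\omega t)\,dt$. By locality, the times $|t|<\rho$ cancel on $Q$ between $s$ and $s\cup\{i\}$. We may therefore insert a smooth even factor $\chi(t/\rho)$ that vanishes for $|t|\le\rho/2$ and equals 1 for $|t|\ge\rho$. After $2d$ integrations by parts, the resulting function of $\omega$ is bounded by $Ce^{-\rho^2/16\beta}(1+\beta\omega^2)^{-d}$.

Covering $Q$ by cubes of side $\sqrt{2v\beta}$ gives

$$\mathrm{Tr}\,1_Q(1+\beta L_s)^{-d}1_Q=\int_0^\infty\frac{v^{d-1}e^{-v}}{(d-1)!}\,\mathrm{Tr}\,1_Qe^{-v\beta L_s}1_Q\,dv\le CK\int_0^\infty v^{d-1}e^{-v}(1+v^{-d/2})\,dv .$$

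The last integral is finite, so every cube contributes at most $CKe^{-\rho^2/16\beta}$. Since $\varrho\le\rho+\sqrt{d\beta}$ on $Q$,

$$|\tilde\phi^{(N)}(\beta)|\le CK\beta^{-d/2}\int e^{-\varrho(x)^2/32\beta}dx .$$

Integration over $\beta$ proves eq. (4). For compact objects without a common point, $\varrho$ is continuous, positive and of linear growth, so the finiteness theorem of [5] follows. The examples below show that eq. (4) is optimal up to its constant.

## Massless Scalar Field with Arbitrary Overlaps

From now on each object is of one of two kinds.

- A *hard* object is any closed set $O_i$ with Dirichlet conditions.
- A *soft* object is a positive measure $V_i$ with support $O_i$, locally of Kato class. This includes bounded potentials and $\delta$-potentials of bounded strength on Lipschitz hypersurfaces.

Thus $L_s/2=-\frac12\nabla^2+\sum V_i$, where the sum runs over the soft objects in $s$.

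We use the world-line representation [5,12]. Let $X_t$ be Brownian motion, with law $P_y$ and transition density $p_t$. Attach to the path *marks* of $N$ colours. For a hard object, the marks of colour $i$ are the times at which $X_t\in O_i$. For soft objects they form Poisson processes, independent given the path, whose intensities are the additive functionals $V_i(X_t)\,dt$.

Let $T_i$ be the infimum of the positive marks of colour $i$, and put $\tau=\max_iT_i$. The Feynman-Kac weight of $L_s$ is the probability of having no mark with colour in $s$. Inclusion-exclusion therefore expresses $(-1)^N\tilde\phi^{(N)}$ through loops in $\mathfrak D$ that carry every colour. As $\mathfrak D\uparrow\mathbb R^d$ it increases to

$$\Phi(\beta)=p_\beta(0)\int dy\,P^\beta_y(\tau<\beta),\qquad \mathcal E:=(-1)^{N+1}\tilde{\mathcal E}^{(N)}=\frac1{\sqrt{8\pi}}\int_0^\infty\Phi(\beta)\frac{d\beta}{\beta^{3/2}}, \tag{5}$$

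where $P_y^\beta$ is the law of the bridge from $y$ to $y$. We work in this limit and allow $\mathcal E=\infty$. For a stopping time $S$ and an event $A$ determined by time $S$,

$$p_\beta(0)P^\beta_y(A,\,S<\beta)=E_y[\,p_{\beta-S}(X_S-y);\,A,\,S<\beta\,]. \tag{6}$$

For an ordering $\alpha$ of the colours, set $\tau_0^\alpha=0$ and let $\tau^\alpha_j$ be the infimum of the marks of colour $\alpha_j$ later than $\tau^\alpha_{j-1}$. Then $\tau=\min_\alpha\tau_N^\alpha$ almost surely, the minimum being attained by listing the $T_i$ in increasing order. Ties do not affect this. A tie involving a soft object has probability zero. A path that meets a hard object at a positive time almost surely does so at a regular point, and so meets it again immediately.

**Capacities.** Fix $x$ and $r$. Let $B$ be the closed ball of radius $r$ about $x$, let $U$ be the open ball of radius $2r$, and let $\zeta$ be the exit time from $U$. The Dirichlet Green's function of $-\frac12\nabla^2$ in $U$ satisfies

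$$G(y,z)\asymp\int_{|y-z|}^{4r}t^{1-d}dt\ \ge\ c\,r^{2-d},\qquad y,z\in B. \tag{7}$$

Let $\lambda$ be the uniform measure on the sphere of radius $3r/2$, normalized so that $G\lambda=1$ on $B$. Its mass $|\lambda|$ is a constant times $r^{d-2}$.

Cut each object down to its part in $B$. The capacity of the cut objects in $s$ is

$$\mathrm{cap}_s(x,r)=\min_u\Big\{\tfrac12\int_U|\nabla u|^2+\sum_{i\in s\ \mathrm{soft}}\int_B(1-u)^2dV_i\Big\}, \tag{8}$$

where $u\in H^1_0(U)$ equals 1 quasi-everywhere on the hard ones. Define

$$\kappa_s=\frac{\mathrm{cap}_s}{|\lambda|},\qquad \tilde\kappa=\sum_{s\ne\emptyset}(-1)^{|s|+1}\kappa_s. \tag{9}$$

*With these definitions, eq. (2) holds for every collection of hard and soft objects.*

We need two standard facts [13], in which the marks are those of the cut objects.

1. The minimizer $u_s(y)$ in eq. (8) is the probability of a mark with colour in $s$ before $\zeta$. It equals $Ge_s$, where $e_s$ is a positive measure on the cut objects with mass $\mathrm{cap}_s$.
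2. The kernel $H_if(y)=E_y[f(X_{T_i});T_i<\zeta]$ satisfies $H_iG\mu=G(\mu H_i)\le G\mu$ for positive measures $\mu$. Up to sign, $\mu H_i$ is the charge that $\mu$ induces on object $i$. In particular $e_i=\lambda H_i$.

By the first fact, $\int u_s\,d\lambda=\mathrm{cap}_s$. Hence $\tilde\kappa$ is the probability that a path started from $\lambda/|\lambda|$ collects all colours before $\zeta$.

For an ordering $\alpha$, put $\nu_{N+1}=\lambda$ and $\nu_j=\nu_{j+1}H_{\alpha_j}$. By the second fact,

$$f_j:=H_{\alpha_j}\cdots H_{\alpha_N}1=G\nu_j,\qquad f_1(y)=P_y(\tau^\alpha_N<\zeta). \tag{10}$$

Set $\gamma_\alpha=|\nu_1|/|\lambda|=\int f_1\,d\lambda/|\lambda|$. The equality of these two expressions shows that $\gamma_\alpha$ is unchanged when the ordering is reversed. Since $\tau=\min_\alpha\tau^\alpha_N$,

$$\max_\alpha\gamma_\alpha\le\tilde\kappa\le\sum_\alpha\gamma_\alpha. \tag{11}$$

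This removes the cancellations from eq. (9).

**The lower bound.** We must show that a path which collects all colours is likely to do so within a time of order $r^2$, however rare such paths are. Fix $x$, $r$ and $\alpha$, use the cut objects, and drop the superscript $\alpha$.

By eq. (7), $f_j\ge cr^{2-d}|\nu_j|$ on $B$. The heat kernel of $U$ obeys $p^U_t\le Cr^{-d}e^{-ct/r^2}$ for $t\ge r^2$. For such $t$ and for $z\in B$, therefore,

$$E_z[f_j(X_t);t<\zeta]=\int\nu_j(dz')\int_t^\infty p^U_{t'}(z,z')\,dt'\le Ce^{-ct/r^2}f_j(z). \tag{12}$$

If $\tau_N>Nt$, some step $\tau_j-\tau_{j-1}$ exceeds $t$. Apply the Markov property at $\tau_{j-1}$, when the path is in $B$, and again at $\tau_{j-1}+t$. Eq. (12) gives

$$P_x(Nt<\tau_N<\zeta)\le Ce^{-ct/r^2}\sum_jH_{\alpha_1}\cdots H_{\alpha_{j-1}}f_j(x)=NCe^{-ct/r^2}f_1(x).$$

Hence there is a constant $b=b(d,N)$ with

$$P_x(\tau_N\le br^2,\ \tau_N<\zeta)\ge\tfrac12f_1(x)\ge c\gamma_\alpha .$$

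On this event $|X_{\tau_N}-x|\le r$. With $\beta=2br^2$ and $S=\tau_N$, the density in eq. (6) is then at least $cr^{-d}$. Choosing the best ordering for each $x$ yields

$$\Phi(2br^2)\ge cr^{-d}\int\tilde\kappa(x,r)\,dx .$$

Inserting this in eq. (5) proves the lower bound.

**The upper bound.** We now return to the uncut objects and begin by opening the loop. The measure $dy\,P^\beta_y$ is invariant under cyclic shifts of time. On a loop with all colours, select one mark of each. For at least half of all shifts, the final interval of length $\beta/2N$ contains no selected mark. By eq. (6),

$$\Phi(\beta)\le2p_{\beta/2N}(0)\int dy\,P_y(\tau<\beta),\qquad\text{so that}\qquad \mathcal E\le C\int dy\,E_y\big[\tau^{-(d+1)/2}\big]. \tag{13}$$

Next we trade duration for distance. Let $q(y,\rho)$ be the probability that $\tau$ precedes the exit from the open ball of radius $\rho$ about the starting point $y$. We claim that

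$$E_y\big[\tau^{-(d+1)/2}\big]\le C\int_0^\infty q(y,\rho)\frac{d\rho}{\rho^{d+2}}. \tag{14}$$

If $P_y(\tau=0)>0$, the right side is infinite. We may thus restrict to $0<\tau<\infty$. Let $S_1\le\dots\le S_N=\tau$ be the $T_i$ in increasing order, put $S_0=0$, and define

$$D=\max_{0\le j<N}\ \max_{S_j\le t\le S_{j+1}}|X_t-X_{S_j}|\in(0,\infty).$$

Fix $\rho$. Let $\theta_j$ be the time that the path needs after $S_j$ to reach distance $\rho$ from $X_{S_j}$. Let $F_j$ be the event that

- $S_j<\infty$ and the path stays within $2N\rho$ of $y$ up to time $S_j$, and
- every colour with $T_i>S_j$ occurs after $S_j+\theta_j$, before the path next reaches distance $(2N+2)\rho$ from $y$.

Clearly $P_y(F_j)\le q(y,(2N+2)\rho)$. Suppose that $\rho<D\le2\rho$. Then the path stays within $2N\rho$ of $y$ up to time $\tau$, and $S_j+\theta_j<S_{j+1}$ for some $j$. For this $j$ the event $F_j$ occurs and $\tau\ge\theta_j$.

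The event $F_j$ involves only the history up to $S_j$, the point $X_{S_j+\theta_j}$ and the subsequent marked path. By rotational symmetry, the exit time from a ball is independent of the exit point when the path starts at the centre. Thus, given the history up to $S_j$, the time $\theta_j$ is independent of $F_j$. Its law is that of $\rho^2\theta$, where $\theta$ is the exit time from the unit ball. All negative moments of $\theta$ are finite, so

$$E_y\big[\tau^{-(d+1)/2};\ \rho<D\le2\rho\big]\le\sum_jE_y\big[\theta_j^{-(d+1)/2};F_j\big]\le C\rho^{-d-1}q(y,(2N+2)\rho).$$

Integration with respect to $d\rho/(\rho\ln2)$ proves eq. (14).

Finally, let $|y-x|\le r/2$. A path counted by $q(y,r/2)$ collects its colours inside $B$, so $q(y,r/2)$ is at most the sum of $f_1(y)$ over all orderings. Since $\int_UG(y,z)\,dy=E_z\zeta\le4r^2$, eqs. (10) and (11) give

$$\int_{|y-x|\le r/2}q(y,r/2)\,dy\le Cr^d\,\tilde\kappa(x,r).$$

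Integrating over $x$ shows that $\int q(y,r/2)\,dy\le C\int\tilde\kappa(x,r)\,dx$. Together with eqs. (13) and (14), this completes the proof of eq. (2).

Note that $\tilde\kappa\le1$, and that $\tilde\kappa(x,r)=0$ for $r<\varrho(x)$. For compact objects, only small $r$ can therefore cause a divergence. If they lie inside $\mathfrak D$, the wall changes $\mathcal E$ by the $(N+1)$-body energy with the extra hard object $\mathbb R^d\setminus\mathfrak D$, which is finite. The same criterion thus decides finiteness in the bounded region used in [5].

## Reduction to One-Body Capacities

Let $m_i(x,r)$ be the supremum of $u_i$ over the other cut objects. For every $k$,

$$c\prod_i\kappa_i\ \le\ \tilde\kappa\ \le\ N!\,\kappa_k\prod_{i\ne k}m_i. \tag{15}$$

The left inequality follows from $H_if\ge u_i\inf_Bf$, because $u_i\ge c\kappa_i$ on $B$ by eq. (7).

For the right inequality, write $|\lambda|\gamma_\alpha=|\lambda H_{\alpha_1}\cdots H_{\alpha_N}|$. If $\mu$ is carried by another object, then $|\mu H_i|=\int u_i\,d\mu\le m_i|\mu|$. Use this to remove the factors to the right of $H_k$. Reverse the remaining chain and remove the other factors in the same way. What is left is $|\lambda H_k|=|\lambda|\kappa_k$, and eq. (11) gives the claim.

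*For two arbitrary objects the individual capacities determine the energy up to constants:*

$$-\tilde{\mathcal E}^{(2)}\asymp\int_0^\infty\frac{dr}{r^{d+2}}\int dx\ \kappa_1(x,r)\,\kappa_2(x,r). \tag{16}$$

The lower bound follows from eqs. (2) and (15). For the upper bound, eq. (11) gives $\tilde\kappa\le2|\lambda|^{-1}\iint G\,de_1de_2$. In $d=1$ we have $G\le Cr$ and are done. For $d\ge2$, eq. (7) implies

$$G(y,z)\le Cr^{2-d}+C\int_0^{r/3}t^{1-2d}\,dt\int dx'\,1_{|y-x'|\le t}\,1_{|z-x'|\le t}.$$

Since $e_i=\lambda H_i$, its mass within distance $t$ of $x'$ is at most the capacity, relative to $U$, of that piece of the cut object. If the piece is non-empty and $t<r/3$, the ball of radius $2t$ about $x'$ lies in $U$. By eq. (8), the mass is then at most $\mathrm{cap}_i(x',t)$. Hence

$$\tilde\kappa(x,r)\le C(\kappa_1\kappa_2)(x,r)+Cr^{2-d}\int_0^{r/3}\frac{dt}{t^3}\int_{|x'-x|<2r}(\kappa_1\kappa_2)(x',t)\,dx' .$$

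Insert this in eq. (2). In the second term the integrals over $x$ and $r$ give $C\int_{3t}^\infty r^{-d}dr=Ct^{1-d}$, which proves eq. (16).

For two small hard bodies a distance $\ell$ apart in $d=3$, eq. (16) gives the product of their capacitances divided by $\ell^3$, in agreement with [2].

For any number of hard objects, $\gamma_\alpha$ also has a variational form:

$$|\lambda|\gamma_\alpha=\max\big\{|\mu_1|:\ G\mu_j\le G\mu_{j+1}\text{ on }\mathrm{supp}\,\mu_j,\ \ 1\le j\le N\big\}. \tag{17}$$

Here $\mu_j$ is a finite positive measure on $O_{\alpha_j}\cap B$, and $\mu_{N+1}=\lambda$.

The $\nu_j$ are admissible by the second fact above. Conversely, put $f_{N+1}=G\lambda$ and suppose that $G\mu_{j+1}\le f_{j+1}$. Then $\mu_j$ has finite energy, so it is carried by regular points of the cut object, where $f_j=f_{j+1}$. Thus $G\mu_j\le f_j$ holds $\mu_j$-almost everywhere, and by the domination principle [13] it holds everywhere. Induction, followed by integration against $\lambda$, gives $|\mu_1|\le|\nu_1|$.

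It follows that *a bi-Lipschitz map $F$ of $\mathbb R^d$ changes the energy of $N$ hard objects by a factor bounded in terms of $d$, $N$ and its distortion $\Lambda$.* Indeed, let $G'$ belong to the ball with centre $F(x)$ and radius $\Lambda r$. By eq. (7), $G'(Fy,Fz)$ and $G(y,z)$ agree on $B$ within a factor $A=A(d,\Lambda)$. The measures $A^{-2(N+1-j)}F_*\nu_j$ are then admissible for the image objects, whence $\tilde\kappa'(F(x),\Lambda r)\ge c_\Lambda\tilde\kappa(x,r)$. Integrate this in eq. (2), and repeat the argument for $F^{-1}$.

## Examples

**Plates and potentials.** Consider compact objects, and let the constants depend on them. Assign weights as follows, with all potential strengths bounded above and away from zero.

| Object | $w_i$ |
|---|---|
| Hard Lipschitz body or hypersurface | 0 |
| $\delta$-potential on a Lipschitz hypersurface | 1 |
| Potential filling a Lipschitz body | 2 |

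For small $r$ one has $\kappa_i,m_i\le Cr^{w_i}$, and $\kappa_i\ge cr^{w_i}$ if $\mathrm{dist}(x,O_i)\le r/2$.

To see this in the soft case, note that small balls of radius $t$ centred on $O_i$ have $V_i$-measure $\asymp t^{d-2+w_i}$, and that $e_i=(1-u_i)V_i|_B$. Eq. (7) gives $u_i\le Cr^{w_i}$ on $B$, and hence $|e_i|\asymp V_i(B)$. In the hard case the upper bounds are trivial. The surface or volume measure in $B$, normalized to have potential at most 1, has mass at least $cr^{d-2}$, and this bounds the capacity from below.

With $w=\sum_iw_i$, eqs. (2) and (15) now give

$$\mathcal E<\infty\iff\int_0^1r^{\,w-d-2}\ \mathrm{vol}\{x:\varrho(x)\le r\}\,dr<\infty. \tag{18}$$

Suppose the volume is $\asymp r^{d-n}$, as for a transversal common intersection of dimension $n$. Then *the energy is finite if and only if $w>n+1$.* For $w\le1$ any common point causes a divergence, so the condition of [5] is also necessary. For $w>d+1$ the energy is finite in every position.

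In three dimensions, two $\delta$-plates crossing along a line have infinite energy, whereas three through one line have finite irreducible energy. So do a Dirichlet plate and two $\delta$-plates that meet transversally in a point. Four $\delta$-plates, or three bounded potentials, never give a divergence. For coinciding potentials this agrees with perturbative power counting [14].

**Hyperplanes.** For hard hyperplanes, $\kappa_i\ge c$ whenever $\mathrm{dist}(x,O_i)\le r/2$, at every scale. Hence $\mathcal E\asymp\int\varrho^{-d-1}dx$ with universal constants, so eq. (4) is optimal.

Let $d+1$ hyperplanes with outward unit normals $n_i$ bound a simplex of inradius $R$. Measure $x$ from the incentre and put $\|x\|=\max_i|n_i\cdot x|$. Some $n_i\cdot x$ is non-positive, so $\varrho=\max_i|R-n_i\cdot x|\asymp R+\|x\|$.

Let $J$ be the largest absolute determinant formed from $d$ of the normals. By Cramer's rule the remaining normal is a combination of these $d$ with coefficients in $[-1,1]$. The unit ball of $\|\cdot\|$ therefore has volume $\asymp1/J$, and

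$$(-1)^d\,\tilde{\mathcal E}^{(d+1)}\asymp\frac1{JR} \tag{19}$$

uniformly in the shape of the simplex.

**Cusps.** Hard objects with a common point can also have finite energy. In $d=3$ consider the spike $0\le z\le z_0$, $|x_\perp|\le\exp(-z^{-a})$, with $a>0$. Place $N$ spikes tip to tip at the origin along distinct rays. Take $z_0$ so small that they lie in closed cones meeting only at the origin.

A ball meets two spikes only if $|x|\le Cr$. A thin cylinder of length $t$ and radius $\epsilon$ has capacity $\asymp t/\ln(t/\epsilon)$ [13]. For small $t$, the section $t/2\le z\le t$ of a spike thus has capacity $\asymp t^{1+a}$. It lies at distance at least $ct$ from the other spikes.

Summing over dyadic $t\le Cr$ gives $\kappa_i,m_i\le Cr^a$ for $|x|\le Cr$. A single section gives $\kappa_i\ge cr^a$ for $|x|\le r/2$. By eq. (15), the integral in eq. (2) behaves as $\int_0r^{Na-2}dr$, and

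$$\mathcal E<\infty\iff a>1/N. \tag{20}$$

In the same way, one spike standing upright with its tip at the centre of a hard disc has finite energy exactly when $a>1$.

This last configuration shows that eq. (16) does not extend to three arbitrary objects. Take $O_1=O_2$ to be the spike with $a=1$, and $O_3$ the disc. By eq. (5), $\mathcal E$ equals the two-body value, which is infinite. The integral with $\kappa_1\kappa_2\kappa_3$ in place of $\tilde\kappa$ behaves as $\int_0dr$ and converges.

## Bounds in the Multiple Scattering Expansion

The ordering of marks also gives bounds with explicit constants. Let $g=(-\nabla^2+\xi^2)^{-1}$, and let $g-g\mathsf T_ig$ be the Green's function with object $i$ alone. By the strong Markov property, $g\mathsf T_i$ is the positive kernel $f\mapsto E_y[e^{-\xi^2T_i/2}f(X_{T_i})]$. Define

$$M_\alpha=\frac1\pi\int_0^\infty\xi^2\,d\xi\ \mathrm{Tr}\big(g\mathsf T_{\alpha_1}\,g\mathsf T_{\alpha_2}\cdots g\mathsf T_{\alpha_N}\,g\big),$$

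where the trace is the integral of the diagonal of a positive kernel. Then, for any overlaps,

$$\max_\alpha M_\alpha\le(-1)^{N+1}\tilde{\mathcal E}^{(N)}\le\sum_\alpha M_\alpha. \tag{21}$$

To prove this, replace $\tau$ by $\tau_N^\alpha$ in eq. (5) and use

$$\beta^{-3/2}=\sqrt{2/\pi}\int_0^\infty\xi^2e^{-\xi^2\beta/2}d\xi,\qquad \int_0^\infty e^{-\xi^2t/2}p_t\,dt=2g .$$

Eq. (6) and the Markov property at the times $\tau^\alpha_j$ turn the resulting integral into $M_\alpha$. The event $\tau<\beta$ is the union of the events $\tau_N^\alpha<\beta$, which gives eq. (21).

As a check, two Dirichlet points a distance $\ell$ apart on a line have $M_{12}=M_{21}=3/(8\pi\ell)$, while $\mathcal E=\pi/(24\ell)$. In general, the full irreducible energy is finite exactly when all terms with one scattering per object are finite.
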